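\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\def\la{\langle}
\def\ra{\rangle}
\def\RM{\mathbb{R}}
\def\ZM{\mathbb{Z}}
\def\RP{\mathbb{R}\mathrm{P}}
\def\T{\mathrm{T}}
\def\G{\mathrm{G}}
\def\SU{\mathrm{SU}}
\def\Sq{\mathrm{Sq}}
\def\Ric{\mathrm{Ric}}
\def\scal{\mathrm{scal}}
\def\tr{\mathrm{tr}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\lr{\,\lrcorner\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\theoremstyle{definition}
\newtheorem{ede}[epr]{Definition}
\newtheorem{exe}[epr]{Example}

\title[Killing $3$-forms on negatively curved manifolds]{Eigenvalue multiplicities and Killing $3$-forms on negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barberis, Moroianu and Semmelmann that on a compact $n$-dimensional manifold of negative sectional curvature, Killing $3$-forms vanish for $n\ge4$ and are parallel for $n=3$. A lower bound for the multiplicity of an eigenvalue, inserted in the Bochner formula, settles all dimensions at once. No classification of cross products and no special geometric structure is needed.
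\end{abstract}

\maketitle

\section{Introduction}

Killing forms, that is, differential forms whose covariant derivative is again a differential form, go back to the work of Yano (cf.\ \cite{yb}, and \cite{sem} for examples and background). The Bochner method shows that on a compact $n$-dimensional manifold with negative curvature operator they vanish in all degrees $0<p<n$. This is no longer true if only the sectional curvature is negative, as one sees from the K\"ahler form of a compact complex hyperbolic manifold.

Barberis, Moroianu and Semmelmann \cite[Thm.~4.4]{bms} discovered that in degree $3$ negative sectional curvature is nevertheless enough: a Killing $3$-form $\tau$ on a compact negatively curved manifold $M^n$ is zero, unless $n=3$, in which case it is parallel. The purpose of this note is to give a simpler proof of their result, which is Theorem \ref{main} below.

Let us recall the original argument. Using a vanishing theorem for conformal Killing tensors \cite{ds,hms}, one shows that the spectrum of the endomorphism $\tau_X:=X\lr\tau$ is the same for all unit vectors $X$. The non-zero $3$-forms on $\RM^n$ with this property, called generalized vector cross products, are then classified, by separate methods for $n$ odd, $n=4k+2$ and $n=4k$. For $n\ge4$ this leaves $\G_2$-structures and $\SU(3)$-structures. These are shown to be nearly parallel, respectively nearly K\"ahler or Calabi-Yau, and are excluded by known results on their Ricci curvature. Special cases of the theorem can also be deduced from the ergodicity of the frame flow (cf.\ \cite[\S4.2]{clms}), which is known for odd $n\ne7$ \cite{bg} and for strictly quarter-pinched metrics \cite{zz}.

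We keep the constancy of the spectrum, and replace everything that follows it by two statements, each valid in all dimensions:
\begin{itemize}
\item Every non-zero eigenvalue of $\tau_X^2$ has multiplicity greater than $n/2$ (Proposition \ref{mult}).
\item The curvature term in the Bochner formula for $\tau$ is an average of sectional curvatures, with weights determined by the eigenvalues of $\tau_X^2$ (Proposition \ref{boch}).
\end{itemize}
The first statement is just what is needed to give the weights in the second one the right sign. If $\tau\ne0$ is suitably normalized, the outcome is the pointwise inequality
$$6\,|\nabla\tau|^2\le(n-3)\,\scal\ ,$$
which contains both assertions of the theorem.

The proof relies only on the basic properties of Stiefel-Whitney classes and on the existence of a dense orbit of the geodesic flow. The techniques themselves are not new. Stiefel-Whitney classes on projective spaces have been applied to linear families of matrices since Stiefel \cite{st}; see in particular \cite{frs} for eigenvalue multiplicities and \cite{ghs} for the related problem of splitting $\T\RP^{n-1}$. Eigenbundles of $\tau_X^2$ already occur in \cite{bms}, where they are considered over the sphere. Writing a curvature term as an integral over the unit sphere is a familiar device, used for instance in \cite{hms} and \cite{zz}.

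The classification of generalized vector cross products \cite[Thm.~2.6]{bms} plays no role in our proof. Since Proposition \ref{mult} shortens it as well, we derive it in an appendix.

\section{Generalized vector cross products}

Let $\la\cdot,\cdot\ra$ be the Euclidean scalar product of $\RM^n$. To $\tau\in\Lambda^3\RM^n$ and $X\in\RM^n$ we associate the skew-symmetric endomorphism $\tau_X$ given by $\la\tau_XY,Z\ra=\tau(X,Y,Z)$. It depends linearly on $X$ and satisfies $\tau_XX=0$.

\begin{ede}[cf.\ \cite{bms}]
A non-zero $3$-form $\tau\in\Lambda^3\RM^n$ is called a {\em generalized vector cross product} if the characteristic polynomial of $\tau_X$ is the same for all $X\in S^{n-1}$.
\end{ede}

We will use the following standard facts (cf.\ \cite{ms}). The ring $H^*(\RP^{n-1};\ZM_2)$ is $\ZM_2[x]/(x^n)$, where $x=w_1(L)$ and $L$ is the tautological line bundle. The total Steenrod square $\Sq$ is a ring homomorphism, with $\Sq(y)=y+y^2$ for $y$ of degree $1$. Finally, every real vector bundle $E$ of rank $m$ over $\RP^{n-1}$ satisfies
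\be\label{sw}
w_m(L\otimes E)=\sum_{i=0}^m w_i(E)\,x^{m-i},\qquad \Sq\,w_m(E)=w_m(E)\,w(E)\ .
\ee
Indeed, by the splitting principle one may write $w(E)=\prod_j(1+y_j)$, and the two left hand sides become $\prod_j(x+y_j)$ and $\prod_j(y_j+y_j^2)$.

\begin{epr}\label{mult}
If $\tau$ is a generalized vector cross product on $\RM^n$ and $X\in S^{n-1}$, then every non-zero eigenvalue of $\tau_X^2$ has multiplicity $m>n/2$.
\end{epr}

\begin{proof}
Let $\mu\ne0$ be an eigenvalue of multiplicity $m$. As $\tau_XX=0$, we have $0<m<n$. The spaces $\ker(\tau_X^2-\mu\,\id)$, for $X\in S^{n-1}$, have constant dimension and are unchanged under $X\mapsto-X$. They thus form a rank $m$ sub-bundle $E$ of the trivial bundle $\RP^{n-1}\times\RM^n$. Since $\tau_X$ restricts to an automorphism of each of these spaces, the map $X\otimes Y\mapsto\tau_XY$ is an isomorphism $L\otimes E\simeq E$.

Write $w(E)=P(x)$ and $w(E^\perp)=Q(x)$, where $P,Q\in\ZM_2[t]$ have degree at most $m$ and $n-m$ respectively. The isomorphism above and the first formula in \eqref{sw} give
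\be\label{top}
w_m(E)=P(1)\,x^m\ .
\ee
In particular $P\ne1$, since $x^m\ne0$. The polynomial $PQ$ is therefore different from $1$, but it is congruent to $1$ modulo $t^n$, because $E\oplus E^\perp$ is trivial. So $PQ$ has degree $n$, which forces $\deg P=m$. Thus $w_m(E)=x^m$, and $P(1)=1$ by \eqref{top}.

The second formula in \eqref{sw} now reads $x^m(1+x)^m=x^mP(x)$. This means that $t^{n-m}$ divides the polynomial $P-(1+t)^m$, whose degree is less than $m$. If $m\le n-m$, we get $P=(1+t)^m$, contradicting $P(1)=1$.
\end{proof}

\section{Killing forms and sectional curvature}

\subsection{Killing forms}

Let $(M^n,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$. We take components in a local orthonormal frame $\{e_i\}$ and sum over repeated indices. The squared norm of a tensor is the sum of the squares of all its components.

We put $R(X,Y,Z,W):=g(\nabla^2_{X,Y}W-\nabla^2_{Y,X}W,Z)$. With this convention, $R(X,Y,X,Y)$ is the sectional curvature of an orthonormal pair $X,Y$, the Ricci tensor is $\Ric_{jl}=R_{ijil}$, and $(\nabla_i\nabla_j-\nabla_j\nabla_i)\alpha_k=R_{ijkl}\alpha_l$ for every $1$-form $\alpha$.

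A $3$-form $\tau$ is {\em Killing} if $X\lr\nabla_X\tau=0$ for all $X\in\T M$. In components this gives
\be\label{kill}
\nabla_i\tau_{jab}=-\nabla_j\tau_{iab},\qquad\text{and in particular}\qquad\nabla_i\tau_{iab}=0\ .
\ee

\subsection{The Bochner formula}

For $p\in M$, let $\dd\sigma$ be the rotation invariant probability measure on the unit sphere $S_p\subset\T_pM$. Its second and fourth moments are
\be\label{mom}
\int_{S_p}X_iX_k\,\dd\sigma=\frac{\delta_{ik}}n,\qquad
\int_{S_p}X_iX_kX_bX_c\,\dd\sigma=\frac{\delta_{ik}\delta_{bc}+\delta_{ib}\delta_{kc}+\delta_{ic}\delta_{kb}}{n(n+2)}\ .
\ee
Given a $3$-form $\tau$, we consider the function on $\T M$ defined by
$$h(X):=\sum_aR(X,\tau_Xe_a,X,\tau_Xe_a)\ .$$
This is the trace of the Jacobi operator of $X$ composed with $\tau_X\tau_X^*=-\tau_X^2$. Hence, if $\{u_a\}$ is an orthonormal basis of eigenvectors of $-\tau_X^2$ with eigenvalues $\lambda_a$, then
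\be\label{h}
h(X)=\sum_a\lambda_a\,R(X,u_a,X,u_a)\ .
\ee

\begin{epr}\label{boch}
Let $\tau$ be a Killing $3$-form on $(M^n,g)$, and assume that there is a constant $s$ such that $-\tr(\tau_X^2)=s$ for all unit vectors $X\in\T M$. Then at every $p\in M$
\be\label{eboch}
3\,|\nabla\tau|^2=5s\,\scal-2n(n+2)\int_{S_p}h\,\dd\sigma\ .
\ee
\end{epr}

\begin{proof}
By polarization, the assumption reads $\tau_{iab}\tau_{jab}=s\,\delta_{ij}$. In particular $|\tau|^2=ns$ is constant. We set
$$q:=R_{ijkl}\tau_{ila}\tau_{kja}\ .$$
Contracting the Bianchi identity $R_{ijkl}+R_{kijl}=R_{kjil}$ with $\tau_{ila}\tau_{kja}$, we see that both terms on the left yield $q$ (exchange $j$ and $k$ in the second one), whence
\be\label{bi}
R_{ijkl}\tau_{ija}\tau_{kla}=2q\ .
\ee

Since the Laplacian of $|\tau|^2$ vanishes, \eqref{kill} and the Ricci identity give
\begin{align*}
|\nabla\tau|^2&=-\tau_{jab}\nabla_i\nabla_i\tau_{jab}=\tau_{jab}\,(\nabla_i\nabla_j-\nabla_j\nabla_i)\,\tau_{iab}\\
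&=\tau_{jab}\,(\Ric_{jl}\tau_{lab}+R_{ijal}\tau_{ilb}+R_{ijbl}\tau_{ial})=s\,\scal-2q\ .
\end{align*}
On the other hand $h(X)=R_{ijkl}\tau_{bja}\tau_{cla}X_iX_kX_bX_c$, so by \eqref{mom} and \eqref{bi}
$$n(n+2)\int_{S_p}h\,\dd\sigma=\Ric_{jl}\tau_{bja}\tau_{bla}+R_{ijkl}\tau_{ija}\tau_{kla}+R_{ijkl}\tau_{kja}\tau_{ila}=s\,\scal+3q\ .$$
Eliminating $q$ between these two relations proves \eqref{eboch}.
\end{proof}

\section{Killing forms on negatively curved manifolds}

It is a classical fact \cite{an} that if $M$ is a compact connected manifold with negative sectional curvature, then its geodesic flow has a dense orbit in the unit tangent bundle $SM$. This gives a quick proof of the following lemma, which is essentially \cite[Lemma~4.3]{bms}. For the dynamical point of view on Killing forms, see \cite[\S4.2]{clms}.

\begin{elem}\label{spec}
Let $\tau$ be a Killing $3$-form on a compact connected manifold $(M,g)$ with negative sectional curvature. Then the characteristic polynomial of $\tau_X$ is the same for all $X\in SM$.
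\end{elem}

\begin{proof}
Along any geodesic $\gamma$ we have $\nabla_{\dot\gamma}(\dot\gamma\lr\tau)=\dot\gamma\lr\nabla_{\dot\gamma}\tau=0$, so $\tau_{\dot\gamma}$ is parallel. The coefficients of the characteristic polynomial of $\tau_X$ are thus continuous functions on $SM$ which are constant along every orbit of the geodesic flow, and one of these orbits is dense.
\end{proof}

The theorem now follows by combining the three results above.

\begin{ath}\label{main}
Let $(M^n,g)$ be a compact Riemannian manifold with negative sectional curvature, and let $\tau$ be a Killing $3$-form on $M$.

$(i)$ If $n\ne3$, then $\tau=0$.

$(ii)$ If $n=3$, then $\tau$ is parallel.
\end{ath}

\begin{proof}
We may assume that $M$ is connected and that $\tau$ is not identically zero, so $n\ge3$. By Lemma \ref{spec}, the eigenvalues $\lambda_a\ge0$ of $-\tau_X^2$ do not depend on $X\in SM$, and $\tau_p$ is a generalized vector cross product for every $p\in M$. We multiply $\tau$ by a constant so that the largest of the $\lambda_a$ is $1$. By Proposition \ref{mult}, this eigenvalue has multiplicity at least $\frac{n+1}2$, whence
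$$s:=-\tr(\tau_X^2)=\sum_a\lambda_a\ge\frac{n+1}2\ .$$
Since $\lambda_a\le1$ and $R(X,u_a,X,u_a)\le0$, \eqref{h} shows that $h(X)\ge\Ric(X,X)$ for all $X\in SM$. By \eqref{mom} we thus have $n\int_{S_p}h\,\dd\sigma\ge\scal$. As $\scal<0$, Proposition \ref{boch} yields
$$3\,|\nabla\tau|^2\le\big(5s-2(n+2)\big)\,\scal\le\frac{n-3}2\,\scal\ .$$
For $n\ge4$ the right hand side is negative, which is impossible. Hence $n=3$, and the same inequality gives $\nabla\tau=0$.
\end{proof}

\appendix
\section{The classification of generalized vector cross products}

Nothing in this appendix is used above. A {\em vector cross product} is a non-zero $3$-form satisfying $|\tau_XY|=|X\wedge Y|$ for all $X,Y$. By Brown and Gray \cite{brg}, up to isometry the only ones are the volume form of $\RM^3$ and the standard $3$-form $\tau_0$ on $\RM^7$, whose stabilizer $\G_2$ is transitive on $S^6$. The restriction of $\tau_0$ to a hyperplane is the real part of a complex volume form on $\RM^6$.

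\begin{ath}[{\cite[Thm.~2.6]{bms}}]
Up to rescaling and isometry, every generalized vector cross product is the volume form of $\RM^3$, the form $\tau_0$, or the restriction of $\tau_0$ to $\RM^6$.
\end{ath}

The study of the kernel and the passage to $\RM^{n+1}$ in the proof below are adapted from \cite{bms}.

\begin{proof}
By Proposition \ref{mult}, $\tau_X^2$ has only one non-zero eigenvalue. After rescaling we thus have $\tau_X^3=-|X|^2\tau_X$ for all $X\in\RM^n$. Fix a unit vector $X$ and let $U,V\in K:=\ker\tau_X$. Comparing the coefficients of $t$ and $t^2$ in
$$\la\tau_{X+tW}^3U,V\ra=-|X+tW|^2\la\tau_{X+tW}U,V\ra\ ,$$
and using $\tau_WU=-\tau_UW$, $\tau_WV=-\tau_VW$, we obtain
\be\label{ker}
\tau_UV=0,\qquad\la\tau_V\tau_X\tau_UW,W\ra=0,\qquad\forall\ W\in\RM^n\ .
\ee
By the first relation and the equality of dimensions, $\ker\tau_U=K$ for every non-zero $U\in K$, so $\tau_U^2=-|U|^2\id$ on $K^\perp$. If $K$ contained an orthonormal triple $X,U,V$, then $\tau_X,\tau_U,\tau_V$ would be anti-commuting complex structures on $K^\perp\ne0$. Their product would be symmetric and non-zero, contradicting \eqref{ker}. So $\dim K\le2$. If $\dim K=1$, then $\tau$ is a vector cross product and we are done.

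Suppose that $\dim K=2$. For $X\ne0$, the matrix $T(X):=\tau_X^2+|X|^2\id-X\otimes X$ is $|X|^2$ times the orthogonal projection on the line $\ker\tau_X\cap X^\perp$. Its entries are quadratic forms in $X$ with $T_{ii}\ge0$ and $T_{ii}T_{jl}=T_{ij}T_{il}$ (no summation). If some $T_{ii}$ were irreducible, it would divide every $T_{ij}$, so $T(X)e_i=T_{ii}(X)v$ for a constant vector $v\ne0$, which is incompatible with $T(X)X=0$. Being non-negative, each $T_{ii}$ is therefore the square of a linear form $f_i$. Fix $i$ with $f_i\ne0$ and choose the signs of the other $f_j$ so that $T_{ij}=f_if_j$. Then $T(X)=FX\otimes FX$ for the linear map $F=(f_1,\ldots,f_n)$, and
$$|FX|=|X|,\qquad\la FX,X\ra=0,\qquad\tau_XFX=0\ .$$
In particular $\omega(X,Y):=\la FX,Y\ra$ is a $2$-form, $|\tau_XY|^2=|X\wedge Y|^2-\omega(X,Y)^2$, and $\tau_XY=-\tau_YX$ is orthogonal to $FX$ and $FY$.

On $\RM^n\oplus\RM e$, the $3$-form $\tilde\tau:=\tau+e\wedge\omega$ satisfies
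$$\tilde\tau_{X+ae}(Y+be)=\tau_XY+F(aY-bX)+\omega(X,Y)\,e\ .$$
The three terms are mutually orthogonal, so the squared norm of their sum is $|X\wedge Y|^2+|aY-bX|^2=|(X+ae)\wedge(Y+be)|^2$. Thus $\tilde\tau$ is a vector cross product in dimension $n+1\ge4$. It is therefore isometric to $\tau_0$, and $\tau$ is its restriction to a hyperplane.
\end{proof}

\end{document}
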